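\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\roeq}{\mathrm{Q}^*_u}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\Fin}{\mathrm{Fin}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Near}{Near}
\DeclareMathOperator{\Bdd}{Bdd}
\DeclareMathOperator{\orb}{orb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

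\begin{document}

\title{First-order rigidity of uniform Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the large scale geometry of a group can be recovered from the first-order theory of its uniform Roe algebra. If $\Gamma$ is one-ended, exact and recursively presented, and $\Lambda$ is any finitely generated group such that $\cstu(\Gamma)$ and $\cstu(\Lambda)$ have isomorphic ultrapowers, then $\Gamma$ and $\Lambda$ are quasi-isometric. If $\Gamma$ is also nonamenable, the two algebras are isomorphic. The theory of the uniform Roe corona suffices for the same conclusions. When the recursive presentation is dropped, the first statement becomes independent from ZFC. On the other hand, we prove in ZFC that every one-ended exact group is determined up to quasi-isometry by any separable elementary submodel of its uniform Roe algebra.
\end{abstract}
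\maketitle

\section{Introduction}\label{S.Intro}

The uniform Roe algebra $\cstu(X)$ of a uniformly locally finite space $X$ is the norm closure of the operators of finite propagation on $\ell_2(X)$. The rigidity problems ask how much of $X$ can be read off from this algebra, and for isomorphisms the answer is now complete. \v{S}pakula and Willett proved that metric spaces with property A and isomorphic uniform Roe algebras are coarsely equivalent (\cite{SW}). Braga, Farah and Vignati extended the theory to general coarse spaces, and in particular to all exact groups (\cite{BFV}). For metric spaces the geometric hypothesis was removed in \cite{BBFKVW} (see \cite{MV} for Roe algebras). Vignati then showed that the coarse equivalence can be taken to be bijective (\cite{Vig}), and Zhang obtained the same conclusion for all uniformly locally finite coarse spaces (\cite{Zha}).

These arguments begin with a unitary that implements the isomorphism, and they extract a map between the spaces from its matrix coefficients. They do not apply to algebras that are merely indistinguishable by statements about finitely many elements at a time. Recall that two \cstar-algebras are \emph{elementarily equivalent} if they give the same value to every \emph{sentence}, that is, to every expression without free variables built from norms of $^*$-polynomials by means of continuous functions and of suprema and infima over the unit ball (\cite{FHL}). By the Keisler--Shelah theorem, this happens exactly when the algebras have isomorphic ultrapowers (\cite[Theorem 5.7]{BBHU}). Throughout the paper, all groups are infinite and finitely generated.

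\begin{problem}[First-order rigidity problem]\label{Prob}
Let $\Gamma$ and $\Lambda$ be groups whose uniform Roe algebras are elementarily equivalent. Must $\Gamma$ and $\Lambda$ be quasi-isometric? Must the algebras be isomorphic?
\end{problem}

Elementary equivalence is usually much weaker than isomorphism. For instance, it classifies neither the separable AF algebras nor the Kirchberg algebras (\cite{CCF}), and every \cstar-algebra is elementarily equivalent to a separable one. Nevertheless, Problem~\ref{Prob} has a positive answer for a very large class of groups. It is even enough to know the theory of the \emph{uniform Roe corona} $\roeq(\Gamma)=\cstu(\Gamma)/\cK(\ell_2(\Gamma))$, introduced in \cite{BFVc}.

\begin{theorem}\label{T.Main}
Let $\Gamma$ be a one-ended, exact, recursively presented group, and let $\Lambda$ be any group. If $\cstu(\Gamma)$ and $\cstu(\Lambda)$ are elementarily equivalent, or if $\roeq(\Gamma)$ and $\roeq(\Lambda)$ are, then $\Gamma$ and $\Lambda$ are quasi-isometric. Moreover, there is a single sentence whose value is $0$ on $\cstu(\Gamma)$ and $1$ on $\cstu(\Lambda)$ for every exact $\Lambda$ which is not quasi-isometric to $\Gamma$.
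\end{theorem}

The theorem applies to all one-ended hyperbolic groups, to all one-ended finitely presented groups which are linear or amenable, and to mapping class groups of closed surfaces of genus at least two. Since quasi-isometric nonamenable groups are bi-Lipschitz equivalent (\cite{Why}), it has the following consequence.

\begin{corollary}\label{C.Main}
Let $\Gamma$ be a nonamenable, one-ended, exact, recursively presented group. For every group $\Lambda$, the following are equivalent.
\begin{enumerate}
\item\label{C1} $\Gamma$ and $\Lambda$ are bi-Lipschitz equivalent.
\item\label{C2} $\cstu(\Gamma)$ and $\cstu(\Lambda)$ are isomorphic.
\item\label{C3} $\cstu(\Gamma)$ and $\cstu(\Lambda)$ have isomorphic ultrapowers.
\item\label{C4} $\roeq(\Gamma)$ and $\roeq(\Lambda)$ have isomorphic ultrapowers.
\end{enumerate}
\end{corollary}

Condition \eqref{C1} clearly implies the others, and \eqref{C2} $\Rightarrow$ \eqref{C1} goes back to \cite{SW}. What is new is that \eqref{C3} and \eqref{C4} each imply \eqref{C1}.

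We deduce Theorem~\ref{T.Main} from a description of what the theory remembers. Call a property of connected graphs of bounded degree on the vertex set $\N$ \emph{definable} if it is given by a formula of second-order arithmetic without parameters, that is, by a formula which quantifies over natural numbers and over sets of natural numbers. Amenability, hyperbolicity, property A and having asymptotic dimension $d$ are examples.

\begin{theorem}\label{T.Def}
Let $\Gamma$ be a one-ended exact group and let $\Lambda$ be any group. Each of the first two statements below implies the third, and all three are equivalent if $\Gamma$ is nonamenable.
\begin{enumerate}
\item\label{D1} $\cstu(\Gamma)$ and $\cstu(\Lambda)$ are elementarily equivalent.
\item\label{D2} $\roeq(\Gamma)$ and $\roeq(\Lambda)$ are elementarily equivalent.
\item\label{D3} The Cayley graphs of $\Gamma$ and $\Lambda$ have the same definable quasi-isometry invariant properties.
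\end{enumerate}
\end{theorem}

The recursive presentation in Theorem~\ref{T.Main} cannot simply be omitted, and yet no counterexample can be produced in ZFC.

\begin{theorem}\label{T.Ind}
The statement that any two one-ended exact groups with elementarily equivalent uniform Roe algebras are quasi-isometric is independent from ZFC. It holds in G\"odel's constructible universe, and it fails after one Cohen real is added to any model.
\end{theorem}

Our last result needs neither a presentation nor additional axioms. A \cstar-subalgebra $C\subseteq A$ is an \emph{elementary submodel} if every formula with parameters in $C$ has the same value in $C$ and in $A$. By the L\"owenheim--Skolem theorem, the separable elementary submodels of $\cstu(\Gamma)$ form a club, and they include crossed products $C(\Omega)\rtimes_r\Gamma$ over metrizable compactifications $\Omega$ of $\Gamma$. The following therefore says that rigidity reflects to separable subalgebras.

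\begin{theorem}\label{T.Sep}
Let $\Gamma$ be a one-ended exact group and let $\Lambda$ be any group. If an elementary submodel of $\cstu(\Gamma)$ is isomorphic to an elementary submodel of $\cstu(\Lambda)$, then $\Gamma$ and $\Lambda$ are quasi-isometric.
\end{theorem}

The proofs make no attempt to recover $\ell_\infty(\Gamma)$. They use only Murray--von Neumann classes of projections in the corona, which see subsets of $\Gamma$ up to bounded displacement. In a one-ended group these classes allow one to compare the sizes of suitable sets and to estimate distances. This is enough to describe in arithmetic a sequence of nets whose mesh tends to infinity. As the mesh may grow arbitrarily slowly, the description determines the quasi-isometry type.

Several ingredients come from elsewhere. Relating equidecomposability to flows and isoperimetry is due to Block--Weinberger and Whyte (\cite{BW,Why}). Our handling of sequences is in the style of Feferman--Vaught (\cite{FV}), and arithmetic was coded in lattices of closed sets in \cite{HJRT}. The set-theoretic part of Theorem~\ref{T.Ind} follows Ajtai's treatment of second-order equivalence of countable structures (\cite{Ajt}); it exploits the nonsmoothness of quasi-isometry, first proved by Thomas (\cite{Tho}). Independence results for isomorphisms of uniform Roe coronas of metric spaces appear in \cite{BrF}.

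After the preliminaries in \S\ref{S.Prelim}, we recognize sparse subspaces by a first-order formula in \S\ref{S.Frames}, and we compare cardinalities and distances in \S\ref{S.Count}. Graphs are coded in \S\ref{S.Codes} and related to the ambient group in \S\ref{S.Charts}. The theorems above are proved in \S\ref{S.Proofs}, which ends with the cases that our method leaves open.

\section{Preliminaries}\label{S.Prelim}

\subsection{Groups and their coronas}
We identify a group $\Gamma$ with one of its Cayley graphs. The left-invariant word metric is $d$, closed balls are denoted by $B(x,r)$, and $|B(r)|$ is their cardinality. We write $\partial F$ for the set of edges with exactly one endpoint in $F$, and $\chi_S$ both for the projection onto $\ell_2(S)$ and for its image in the corona. `Almost all' means all but finitely many.

A group is exact if and only if it has property A (\cite[Chapter 5]{BO}). In that case, for every $a\in\cstu(\Gamma)$ and $\eps>0$ there is a positive definite kernel $\kappa$ of finite propagation, equal to $1$ on the diagonal, such that the Schur product satisfies $\|\kappa\circ a-a\|<\eps$.

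Sets $S,T\subseteq\Gamma$ are \emph{asymptotically disjoint} if for each $r$ only finitely many points of $S$ are within $r$ of $T$. This is equivalent to $\chi_S\roeq(\Gamma)\chi_T=0$. A subset $W'\subseteq W$ is \emph{clopen in $W$} if it is asymptotically disjoint from $W\setminus W'$. Thus $\Gamma$ is one-ended exactly when its clopen subsets are all finite or cofinite.

\subsection{Projections and formulas}
Let $V(\Gamma)$ be the set of Murray--von Neumann classes of projections in $\roeq(\Gamma)$, and let $[S]$ be the class of $\chi_S$. Sums of classes are direct sums, and $\leq$ is subequivalence. We write $p\perp q$ if $p\roeq(\Gamma)q=0$, a relation that depends only on the ideals generated by $p$ and $q$.

A \emph{$V$-formula} is an ordinary first-order formula whose variables range over $V(\Gamma)$. Its atomic subformulas are $p\perp q$ and equalities and inequalities between sums of variables and of the constants $0$ and $1=[\Gamma]$.

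\begin{lemma}\label{L.Transfer}
For every $V$-formula $\theta$ there are formulas $\theta'$ and $\theta''$ in the language of unital \cstar-algebras with the following property. Let $\Gamma$ be any group, and let $\bar a$ be a tuple of contractions in $\cstu(\Gamma)$ whose image $\bar p$ in $\roeq(\Gamma)$ consists of projections. Then $\theta'(\bar p)$ and $\theta''(\bar a)$ are both $0$ if the classes of $\bar p$ satisfy $\theta$, and both $1$ otherwise.
\end{lemma}

\begin{proof}
Equivalence, or subequivalence, of two direct sums of projections amounts to the solvability of finitely many $^*$-polynomial equations in the entries of a partial isometry. A sufficiently accurate approximate solution can be corrected to an exact one. Hence the infimum of the error is either $0$ or larger than a constant depending only on the equations. Likewise, $\sup_{\|a\|\leq1}\|paq\|$ is $0$ or $1$. Rescaling and truncation now handle atomic formulas, and connectives are immediate.

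A contraction $a$ is at distance $O(\|a-a^*\|+\|a-a^2\|)$ from a projection, and the formulas constructed so far are Lipschitz. An infimum over projections is therefore an infimum over contractions, after a large multiple of this error is added. This gives $\theta'$, and the construction is valid in every unital \cstar-algebra.

Next, a projection $p\in\cstu(\Gamma)$ has finite rank if and only if it is subequivalent to every projection which is incomparable with some other projection. Indeed, finite rank projections are comparable with all projections, which gives one implication. For the other, take infinite asymptotically disjoint sets $S$ and $T$. Then $\chi_S$ and $\chi_T$ are incomparable, and a projection subequivalent to both is compact. It follows that the essential norm $\inf_{\rk p<\infty}\|(1-p)a\|$ is given on bounded sets by a formula that does not depend on $\Gamma$. Contractions lift to contractions, so we obtain $\theta''$ by replacing the norms in $\theta'$ with essential norms.
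\end{proof}

We call $p'$ a \emph{part} of $p$ if $p=p'+p''$ for some $p''\perp p'$. Parts are the classes of central projections in the corner determined by $p$.

\begin{lemma}\label{L.Parts}
The central projections of $\chi_W\roeq(\Gamma)\chi_W$ are the $\chi_{W'}$ with $W'$ clopen in $W$. In particular, one-endedness is expressed by a $V$-sentence.
\end{lemma}

\begin{proof}
The image of $\ell_\infty(W)$ is a masa in the Calkin algebra of $\ell_2(W)$ (\cite{JP}). So a central projection has the form $\chi_{W'}$, and such a projection is central exactly when $W'$ is clopen. The sentence says that $1$ is not a sum of nonzero $p$ and $q$ with $p\perp q$.
\end{proof}

\section{Property A and sparse subspaces}\label{S.Frames}

A set $X=\bigsqcup_{k\in\N}X_k\subseteq\Gamma$ is \emph{sparse} if the \emph{blocks} $X_k$ are finite and nonempty and $d(X_k,X\setminus X_k)\to\infty$. Every element of $\chi_X\roeq(\Gamma)\chi_X$ then has a block diagonal lift in $\cstu(\Gamma)$, unique up to a sequence of blocks tending to $0$ in norm. By functional calculus, projections and partial isometries in matrix algebras over this corner lift to block diagonal projections and partial isometries. Thus each $p\leq[X]$ has a sequence of ranks $\rk p_k$, well defined up to finitely many terms, and ranks are additive and monotone. For $I\subseteq\N$, let $p|I$ be the class obtained by keeping only the blocks indexed by $I$.

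A set is \emph{thin} if it is finite, or sparse with singletons as blocks. An element $t\in V(\Gamma)$ is \emph{thin} if $t=t'+t''$ implies $t'\perp t''$. Elements below a thin element are thin.

If $T$ is a thin set, then its corner is $\ell_\infty(T)/c_0(T)$. So $[T]$ is thin, and the elements below it form the Boolean algebra $\cP(T)/\Fin$. If $T$ is not thin, it contains infinitely many disjoint pairs of points at bounded distance, and splitting each pair shows that $[T]$ is not thin.

\begin{lemma}\label{L.Support}
Let $\Gamma$ be exact and let $p\in V(\Gamma)$.
\begin{enumerate}
\item\label{Sup1} There is a set $W=W_1\sqcup\dots\sqcup W_m$ such that $[W_i]\leq p\leq[W]$ for all $i$.
\item\label{Sup2} If $p$ is thin, then it is the class of a thin set.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the same letter for $p$ and for a projection representing it.

\eqref{Sup1} Let $e$ be a positive contraction lifting $p$, and pick a kernel $\kappa$, of propagation $r$, with $\|\kappa\circ e-e\|<1/4$. Let $\eps=1/(4|B(r)|)$ and $W=\{x\mid\langle e\delta_x,\delta_x\rangle\geq\eps\}$. By positivity, the entries of the compression of $e$ to $\Gamma\setminus W$ have modulus at most $\eps$, so this compression has norm at most $1/2$. Hence $\|(1-\chi_W)p\|<1$ and $p\leq[W]$.

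Partition $W$ into finitely many sets $W_i$ so separated that each $\chi_{W_i}e\chi_{W_i}$ is within $\eps/2$ of its diagonal. Then $\chi_{W_i}p\chi_{W_i}\geq\frac\eps2\chi_{W_i}$, and $[W_i]\leq p$.

\eqref{Sup2} Each $W_i$ is thin. Let $p_i$ be a subprojection of $p$ equivalent to $\chi_{W_i}$. The $p_i$ are central in the corner of $p$, and together they generate an ideal containing $p$, so their join is $p$. Write $p=\sum_ip_i'$, with $p'_i$ a subprojection of $p_i$. Then $p_i'$ has class $[W_i']$ for some $W_i'\subseteq W_i$, and these sets are asymptotically disjoint since $p$ is thin. Their union is as required.
\end{proof}

\begin{definition}\label{Def.Frame}
A \emph{frame} is a pair $o\leq b$ in $V(\Gamma)$, with $o$ thin and nonzero, such that
\begin{enumerate}
\item\label{F1} whenever $o=o'+o''$, there are $b'\geq o'$ and $b''\geq o''$ with $b=b'+b''$ and $b'\perp b''$, and
\item\label{F2} no nonzero part $b'$ of $b$ satisfies $b'\perp o$.
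\end{enumerate}
A pair $o\leq b$ is a \emph{standard frame} if there are a sparse set $X=\bigsqcup_kX_k$ and points $o_k\in X_k$ such that $o=[\{o_k\}_k]$, $b\leq[X]$, $b\perp[\Gamma\setminus X]$, and the parts of $b$ are exactly the elements $b|I$, for $I\subseteq\N$.
\end{definition}

Being a frame is a $V$-formula. In a standard frame, every set $Z$ with $[Z]\leq b$ is contained in $X$ up to a finite set. If $Z$ is also thin, then $([Z],b)$ is a frame if and only if $Z$ meets almost every block in exactly one point: condition \eqref{F1} says `at most one', and \eqref{F2} says `at least one'. In particular, standard frames are frames.

For the converse we use Farah's lifting theorem (\cite[\S1.6]{Far}): a unital Boolean homomorphism $\cP(\N)/\Fin\to\cP(\N)/\Fin$ with a Baire measurable lifting is induced by $I\mapsto h^{-1}(I)$ for some finite-to-one $h\colon\N\to\N$. By Jankov--von Neumann uniformization (\cite[Theorem 18.1]{Kec}), it applies to every homomorphism whose graph is a Borel subset of $\cP(\N)^2$.

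\begin{lemma}\label{L.Frame}
In an exact group, every frame is standard.
\end{lemma}

\begin{proof}
By Lemma~\ref{L.Support}, $o=[O]$ for a thin set $O=\{o_k\}_k$, and there is $W\supseteq O$ such that $b\leq[W]$ and $b$ and $\chi_W$ generate the same ideal. Parts of $b$ correspond to direct summands of this ideal. By Lemma~\ref{L.Parts}, they therefore correspond to clopen subsets of $W$ modulo finite sets.

The two conditions in Definition~\ref{Def.Frame} now say that $W'\mapsto W'\cap O$ is an isomorphism from the clopen subsets of $W$ modulo finite sets onto $\cP(O)/\Fin$. Its inverse has Borel graph, so it is induced by a finite-to-one map $h\colon W\to O$. This map fixes almost all points of $O$, for otherwise some infinite $I\subseteq O$ would be disjoint from $h^{-1}(I)$. We may assume that it fixes all of them. Let $W_k=h^{-1}(o_k)$.

We claim that $\rho_k=d(W_k,W\setminus W_k)\to\infty$. If not, there are infinitely many disjoint pairs $\{k,l\}$ with $d(W_k,W_l)$ bounded. Choosing one index from each pair gives a union of sets $W_k$ which is not clopen, a contradiction. The $\rho_k/3$-neighbourhoods $X_k$ of the sets $W_k$ witness that the frame is standard.
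\end{proof}

\section{Cardinalities and distances}\label{S.Count}

\begin{assumption}\label{Ass}
We fix an integer $N\geq1$ and a standard frame $(o,b)$, with blocks $X_k$, in a group which need not be exact. A sequence $x\in\prod_kX_k$ also denotes the class $[\{x_k\}_k]$, and a sequence $S$ of sets $S_k\subseteq X_k$ also denotes $[\bigcup_kS_k]$.
\end{assumption}

Consider the following three $V$-formulas:
\begin{align*}
p\preccurlyeq q&\iff p+Nb\leq q+Nb,\\
\Near(x,y,s)&\iff(\exists p\leq b)\ (x+p=y+p\text{ and }p\preccurlyeq s),\\
\Bdd(s)&\iff(\exists q\leq b)\ \big(s\preccurlyeq q\text{ and }(\forall r)(r\perp o\Rightarrow r\perp q)\big).
\end{align*}
In the second formula, one should think of $p$ as a path along which $x$ is shifted to $y$.

\subsection{What the formulas imply}

\begin{lemma}\label{L.Sound}
Under Assumption~\ref{Ass}, let $p,q,s\leq b$ and $x,y\in\prod_kX_k$.
\begin{enumerate}
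\item\label{So1} If $p\preccurlyeq q$, then $\rk p_k\leq\rk q_k$ for almost all $k$.
\item\label{So2} If $\Near(x,y,s)$, then $d(x_k,y_k)=O(1+\rk s_k)$.
\item\label{So3} If $\Bdd(s)$, then $\rk s_k$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{So1} follows by taking ranks.

\eqref{So2} By \eqref{So1}, it is enough to show that $x+p=y+p$ implies $d_k:=d(x_k,y_k)=O(1+\rk p_k)$. There is a block diagonal $\bigoplus_kv_k\in M_2(\cstu(\Gamma))$ such that, for almost all $k$,
\[
v_k^*v_k=P_k:=\chi_{\{x_k\}}\oplus p_k\quad\text{and}\quad v_kv_k^*=P'_k:=\chi_{\{y_k\}}\oplus p_k.
\]
If the estimate fails, then along a subsequence there are $w_k\to\infty$ with $w_k(1+\rk p_k)/d_k\to0$. Consider the disjoint annuli
\[
\{z\mid jw_k\leq d(x_k,z)<(j+1)w_k\},\qquad 1\leq j\leq d_k/w_k-1.
\]
We can choose one of them, $Z_k$, so that $\Tr(p_k\chi_{Z_k})\to0$. It contains neither $x_k$ nor $y_k$, so $\|v_k\chi_{Z_k}\|$ and $\|\chi_{Z_k}v_k\|$ tend to $0$.

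Let $e_k$ be the characteristic function of the ball enclosed by $Z_k$. Since $w_k\to\infty$ and $\bigoplus_kv_k$ is a limit of operators of finite propagation, $\|[v_k,e_k]\|\to0$. Hence the spectrum of $p_ke_kp_k$ approaches $\{0,1\}$, and $\|v_k^*e_kv_k-P_ke_kP_k\|\to0$. But $v_k^*e_kv_k$ has the same nonzero eigenvalues as $P'_ke_kP'_k=0\oplus p_ke_kp_k$, while $P_ke_kP_k=\chi_{\{x_k\}}\oplus p_ke_kp_k$ has one more eigenvalue near $1$. This is a contradiction.

\eqref{So3} Let $q$ be a witness, and suppose that $\rk q_k\to\infty$ along an infinite set $I$. Choose $\rho_k\to\infty$ with $|B(\rho_k)|<\rk q_k$ for almost all $k\in I$, and let $Y=\bigcup_{k\in I}(X_k\setminus B(o_k,\rho_k))$. Then $[Y]\perp o$. For almost all $k\in I$, the range of $q_k$ contains a unit vector supported in $Y$. So $[Y]\not\perp q$, contrary to the choice of $q$.
\end{proof}

\begin{lemma}\label{L.Select}
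Under Assumption~\ref{Ass}, let $s\leq b$, $\emptyset\neq U_k\subseteq X_k$ and $P_k\subseteq U_k\times X_k$. Suppose that for every $x\in\prod_kU_k$ there is $y\in\prod_kX_k$ such that
\begin{equation}\label{Eq.Select}
\Near(x,y,s)\quad\text{and}\quad(x_k,y_k)\in P_k\text{ for almost all }k.
\end{equation}
Then there are maps $f_k\colon U_k\to X_k$ such that $y=(f_k(x_k))_k$ satisfies \eqref{Eq.Select} for every $x\in\prod_kU_k$.
\end{lemma}

\begin{proof}
Fix block diagonal projections representing $b$ and $s$. The formula $\Near(x,y,s)$ asserts that the system
\begin{gather*}
p=p^*=p^2=w^*w,\qquad bw=w,\qquad v^*v=x\oplus p,\qquad vv^*=y\oplus p,\\
u^*u=p\oplus b^{\oplus N},\qquad(s\oplus b^{\oplus N})u=u
\end{gather*}
has a solution in matrices over $\chi_X\roeq(\Gamma)\chi_X$. There is $\eps>0$ such that a solution up to $\eps$, by elements of norm at most $2$, yields an exact one.

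Let $R_k^r$ be the set of pairs in $X_k^2$ for which the $k$-th block of the system has such an approximate solution of propagation at most $r$. Approximation in one direction, and direct sums in the other, show that $\Near(x,y,s)$ holds if and only if there is $r$ with $(x_k,y_k)\in R^r_k$ for almost all $k$.

For $z\in U_k$, let $r_k(z)\in\N\cup\{\infty\}$ be the least $r$ such that $(z,z')\in P_k\cap R^r_k$ for some $z'$. Let $f_k(z)$ be such a $z'$, chosen arbitrarily if $r_k(z)=\infty$. Applying the hypothesis to a sequence of maximizers of the functions $r_k$, we see that $\limsup_k\max r_k<\infty$. The conclusion follows.
\end{proof}

\subsection{Flows in one-ended groups}
A finite set is \emph{slim} if its elements have pairwise distinct distances from some point of the group. A slim set meets every ball of radius $r$ in at most $2r+1$ points. Subsets of geodesic segments are slim. The next lemma is where one-endedness is used.

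\begin{lemma}\label{L.Flow}
For every one-ended group there is $N$ such that any two slim sets of the same size can be matched by a family of simple paths which uses no vertex more than $N$ times.
\end{lemma}

\begin{proof}
The group is not virtually cyclic, so its growth is at least quadratic (\cite{Jus}). By \cite{CSC}, there is $c\in(0,1)$ such that $|\partial F|\geq c|F|^{1/2}$ for all finite $F$. We first find an integer $C$ such that
\begin{equation}\label{Eq.Trace}
|S\cap F|\leq C|\partial F|\qquad\text{for all slim $S$ and all finite $F$.}
\end{equation}

Let $\Delta$ be the degree of the Cayley graph and let $\eps=c/(6\Delta)$. For $x\in F$, put $m(r)=|F\cap B(x,r)|$, and let $r=r(x)\geq0$ be the largest integer with $m(r)\geq\eps^2(r+1)^2$. Then $m(r+1)-m(r)\leq3\eps^2(r+1)$. The isoperimetric inequality for $F\cap B(x,r)$ shows that at least
\[
c\eps(r+1)-3\Delta\eps^2(r+1)=\tfrac{c\eps}{2}(r+1)
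\]
edges of $\partial F$ have an endpoint in $F\cap B(x,r)$. Choosing the largest balls first, we find disjoint balls $B(x_i,r(x_i))$, with $x_i\in S\cap F$, whose doubles cover $S\cap F$. Thus
\[
|S\cap F|\leq\sum_i(4r(x_i)+1)\leq\frac{8}{c\eps}|\partial F|,
\]
which proves \eqref{Eq.Trace}.

Let $S$ and $S'$ be slim, with $|S|=|S'|$. We claim that there is a finitely supported integer flow with divergence $\chi_S-\chi_{S'}$ which carries at most $C$ along each edge. Otherwise, the max-flow min-cut theorem provides in each large ball a set $F$ with
\[
|S\cap F|-|S'\cap F|>C|\partial F|,
\]
the boundary being computed in the ball. A pointwise limit of these sets satisfies the same inequality in the whole group. Its boundary is finite, so it is finite or cofinite. The first case contradicts \eqref{Eq.Trace} for $S$. The second contradicts \eqref{Eq.Trace} for $S'$ and the complement.

Decompose the flow into simple paths and cycles, discard the cycles, and add trivial paths at the points of $S\cap S'$. We may take $N=C\Delta+1$.
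\end{proof}

\begin{lemma}\label{L.Complete}
Let $\Lambda$ be one-ended, let $N$ be as in Lemma~\ref{L.Flow}, and let $\rho_k\to\infty$. There is a standard frame with $[\bigcup_kB(o_k,\rho_k)]\leq b$ such that the following hold for all slim $S_k,S_k'\subseteq B(o_k,\rho_k)$ and all $x_k,y_k\in B(o_k,\rho_k)$.
\begin{enumerate}
\item\label{Co1} If $|S_k|\leq|S_k'|$ for almost all $k$, then $S\preccurlyeq S'$.
\item\label{Co2} If $d(x_k,y_k)=O(|S_k|)$, then $\Near(x,y,S)$.
\item\label{Co3} If $|S_k|$ is bounded, then $\Bdd(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\rho'_k\geq2\rho_k$ so large that any two slim subsets of equal size in a ball of radius $2\rho_k$ can be matched, as in Lemma~\ref{L.Flow}, inside the concentric ball of radius $\rho_k'$. Choose the $o_k$ so far apart that the balls $X_k=B(o_k,2\rho'_k)$ form a sparse set. Let $Y_k=B(o_k,\rho_k')$ and $b=[\bigcup_kY_k]$. Balls are connected, so Lemma~\ref{L.Parts} shows that $(o,b)$ is a standard frame.

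We prove \eqref{Co1} for subsets of $B(o_k,2\rho_k)$. Shrinking $S'_k$, we may assume that $|S_k|=|S'_k|$. Assign distinct elements of $\{z\}\times\{1,\dots,N\}$ to the matching paths through each vertex $z$. Shifting along these lifted paths, and fixing everything else, gives a bijection
\[
S_k\sqcup(Y_k\times\{1,\dots,N\})\to S'_k\sqcup(Y_k\times\{1,\dots,N\})
\]
which moves points by at most $1$. Hence $S+Nb=S'+Nb$.

For \eqref{Co2}, let $p_k$ consist of every $j$-th point of a geodesic from $x_k$ to $y_k$, omitting $x_k$. For a large constant $j$ we have $|p_k|\leq|S_k|$, so $p\preccurlyeq S$. Shifting along $p_k$ gives $x+p=y+p$.

For \eqref{Co3}, take for $q_k$ a geodesic segment of large constant length starting at $o_k$. Then $S\preccurlyeq q$, and $q$ belongs to the ideal generated by $o$.
\end{proof}

\section{Coding graphs}\label{S.Codes}

We keep Assumption~\ref{Ass}, and we fix an integer $\Delta$ and the class $t=[T]$ of a thin set with $o\leq t\leq b$. We may assume that $\{o_k\}_k\subseteq T\subseteq X$. Let $T_k=T\cap X_k$. The elements below $t$ are the sequences of sets $S_k\subseteq T_k$, up to finitely many terms. Points of $T_k$ are treated as singletons.

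A sequence of relations $R_k$ on $\cP(T_k)$ is \emph{expressible} if the statement
\[
R_k(S^1_k,\dots,S^j_k)\text{ holds for almost all }k\in I
\]
is equivalent to a $V$-formula in $b|I$, $S^1,\dots,S^j$ and the parameters introduced so far.

Every condition in this section and the next stands for a specific $V$-formula, which depends only on $N$ and $\Delta$. The formula has the meaning given in the text provided that the frame is standard, that the thin parameters are classes of thin sets, and that the preceding conditions hold. In an exact group the first two provisos are automatic, by Lemmas~\ref{L.Support} and~\ref{L.Frame}. In other groups we will only use parameters constructed to satisfy them.

\begin{definition}\label{Def.Pointer}
Let $U,s\leq t$, with every $U_k$ nonempty, and let $(P_k)_k$ be an expressible sequence of binary relations on $T_k$. The pair $(P,s)$ is a \emph{pointer on $U$} if for every $x\in\prod_kU_k$ there is exactly one $y\in\prod_kT_k$, up to finitely many terms, which satisfies \eqref{Eq.Select}.

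An expressible sequence of nonempty families $\cF_k\subseteq\cP(T_k)$ is \emph{comparable} if for all $S,S'\in\prod_k\cF_k$ there are a partition $\N=I\sqcup J$ and $S''\leq t$ such that
\[
S|I\preccurlyeq S'|I,\qquad S'|J\preccurlyeq S''|J,\qquad S''_k\subsetneq S_k\text{ for almost all }k\in J.
\]
\end{definition}

\begin{lemma}\label{L.Express}
The following sequences of relations are expressible.
\begin{enumerate}
\item\label{E1} Inclusion, and any relations defined in the structures $\cP(T_k)$ from expressible ones by a single first-order formula.
\item\label{E2} The graphs of the maps $f_k\colon U_k\to T_k$ which Lemma~\ref{L.Select} associates to a pointer.
\item\label{E3} The relations $|S|\leq|S'|$ between members of a comparable sequence of families.
\end{enumerate}
Moreover, the two conditions in Definition~\ref{Def.Pointer} are $V$-formulas.
\end{lemma}

\begin{proof}
\eqref{E1} We can quantify over $I\subseteq\N$, since the $b|I$ are the parts of $b$. The element $S|I$ is the largest element below both $S$ and $b|I$, and inclusion is expressed by $S|I\leq S'|I$. Conjunctions are immediate. The negation of a relation holds for almost all $k\in I$ if and only if there is no infinite $J\subseteq I$ such that the relation holds for almost all $k\in J$. For an existential quantifier, witnesses in the separate blocks combine into one element below $t$. The last assertion of the lemma also follows.

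\eqref{E2} We have $f_k(x_k)=z_k$ for almost all $k\in I$ if and only if the unique $y$ satisfying \eqref{Eq.Select} has $y|I=z|I$.

\eqref{E3} By Lemma~\ref{L.Sound}\eqref{So1}, any set $I$ as in Definition~\ref{Def.Pointer} agrees with $\{k\mid|S_k|\leq|S'_k|\}$ up to a finite set.
\end{proof}

A \emph{ledger} in $t$ consists of elements $\Sigma,C^1,\dots,C^4,s\leq t$ such that the relation `$y\in\Sigma_k$', together with $s$, is a pointer on $C^1\cup\dots\cup C^4$. Let $f_k$ be the associated maps. The elements of $\Sigma_k$ are called \emph{sites}. The four \emph{counters} of a site $\sigma$ are the sets $f_k^{-1}(\sigma)\cap C^i_k$, and the \emph{value} of $\sigma$ is the quadruple of their cardinalities.

\begin{definition}\label{Def.Code}
A \emph{code} consists of a frame $(o,b)$, a thin $t$ with $o\leq t\leq b$, a ledger in $t$, and an element $G\leq\Sigma$, subject to the following conditions.
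\begin{enumerate}[label=(C\arabic*)]
\item\label{K1} The families of all subsets of counters are comparable.
\item\label{K2} For almost all $k$, distinct sites have distinct values, and the cardinalities of any four subsets of counters form the value of a site.
\end{enumerate}
Thus the value map is a bijection $\Sigma_k\to\{0,\dots,L_k\}^4$, where $L_k$ is the largest size of a counter. Subsets of counters represent the integers $0,\dots,L_k$, and subsets of $\Sigma_k$ represent all relations of arity at most $4$ on these integers. A \emph{number} is a sequence $n$ of subsets of counters; we also write $n_k$ for the cardinality of its $k$-th term.
\begin{enumerate}[label=(C\arabic*),start=3]
\item\label{K3} For each number $n$ with $\Bdd(n)$, there is a number $n'$ with $\Bdd(n')$ and $n'_k>n_k$ for almost all $k$.
\item\label{K4} For almost all $k$, the set $G_k$ represents a graph of degree at most $\Delta$ on $\{0,\dots,L_k\}$, in which each $j>0$ has a smaller neighbour and all neighbours of $i$ are at most $\Delta(i+1)$.
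\end{enumerate}
A \emph{limit} of the code is a cluster point of $(G_k)_k$ in the compact space $\cP(\N^2)$.
\end{definition}

Addition and multiplication on $\{0,\dots,L_k\}$, and the distance in $G_k$, are ternary relations characterized by first-order recursions. So they are expressible. Lemma~\ref{L.Sound}\eqref{So3} and \ref{K3}, starting from $\Bdd(0)$, show that $L_k\to\infty$. They also show that a number is bounded on $I$ if and only if it is eventually dominated on $I$ by a number satisfying $\Bdd$. Hence `$n_k$ is bounded' and `$n_k\to\infty$' are $V$-formulas.

By \ref{K4}, every limit $H$ is a connected graph of bounded degree on $\N$. Along a subsequence converging to $H$, each ball about $0$ in $G_k$ eventually coincides with the corresponding ball in $H$.

\begin{lemma}\label{L.Arith}
For every definable property $\psi$ of graphs there is a $V$-formula which holds of a code if and only if all its limits satisfy $\psi$.
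\end{lemma}

\begin{proof}
We formulate second-order arithmetic with variables for binary relations, and with $+$ and $\times$ as ternary relations. Let $\bar n$ be a tuple of bounded numbers and let $\bar R$ be a tuple of sequences of binary relations on $\{0,\dots,L_k\}$. For infinite $I$, write $I\Vdash\psi(\bar n,\bar R)$ if $\psi$ holds at every cluster point of $(\bar n_k,\bar R_k)_{k\in I}$. We show by induction on $\psi$ that this is a $V$-formula.

For atomic $\psi$, it says that $\psi(\bar n_k,\bar R_k)$ holds for almost all $k\in I$. Conjunctions are immediate. By sequential compactness, $I\Vdash\neg\psi$ if and only if there is no infinite $J\subseteq I$ with $J\Vdash\psi$. Finally, every relation on $\N$ is the limit of its restrictions to $\{0,\dots,L_k\}$. So $I\Vdash(\forall R')\psi$ if and only if $I\Vdash\psi(\bar n,\bar R,R')$ for every sequence $R'$. Quantifiers over integers are treated in the same way, using bounded numbers.
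\end{proof}

\section{From codes to quasi-isometries}\label{S.Charts}

We now want to say that the graphs $G_k$ look like the group. For this we need an expressible map from a net in the group into $G_k$. The mesh of the net may be tiny compared with the size of $G_k$, so there is no room near a net point for a ledger recording its image. Instead, each net point records a short name and the name of its parent in a spanning tree. It is then identified by the names of its ancestors.

If $t\leq t'$ are classes of thin sets, we always choose the representatives so that $T\subseteq T'$. The notions of \S\ref{S.Codes} can then be used with $t'$ in place of $t$.

\begin{definition}\label{Def.Chart}
Fix a code and a number $n$. A \emph{chart at scale $n$} consists of a thin $t'$ with $t\leq t'\leq b$, a second ledger in $t'$ with set of sites $\Sigma'$, and elements $o\leq D\leq t'$, $s'\leq t'$ and $E\leq\Sigma$, subject to the following conditions.
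\begin{enumerate}[label=(D\arabic*)]
\item\label{H1} The relation `$y\in D_k$', together with $s'$, is a pointer on $\Sigma'$. The families of all subsets of counters of the two ledgers are comparable.
\end{enumerate}
For $x\in D_k$, the values of the sites pointing to $x$ form a subset of $\N^2\times\N^2$. Its two projections to $\N^2$ are the \emph{name} and the \emph{parent name} of $x$.
\begin{enumerate}[label=(D\arabic*),start=2]
\item\label{H2} The relation `$y\in D_k$ and the name of $y$ is the parent name of $x$', together with $n$, is a pointer on $D$. The families in \ref{H1} remain comparable when we add the forward orbits $\orb(x)=\{x,\pi_k(x),\pi_k^2(x),\dots\}$ of the associated maps $\pi_k$.
\end{enumerate}
The \emph{address} of $x$ is the set of all triples $(|\orb(y)|,u,v)$ such that $y\in\orb(x)$ and $(u,v)$ belongs to the name of $y$.
\begin{enumerate}[label=(D\arabic*),start=3]
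\item\label{H3} For almost all $k$, the address of each $x\in D_k$ is the section of the $4$-ary relation $E_k$ at exactly one integer $\iota_k(x)\leq L_k$. The map $\iota_k\colon D_k\to G_k$ is injective, sends $o_k$ to $0$, and has $2n_k$-dense range.
\item\label{H4} If $x,y\in\prod_kD_k$ and $d_{G_k}(\iota_kx_k,\iota_ky_k)\leq5n_k$ for almost all $k$, then $\Near(x,y,n)$.
\end{enumerate}
The chart \emph{covers} an element $a\leq b$ if the following holds as well.
\begin{enumerate}[label=(D\arabic*),start=5]
\item\label{H5} Whenever $z\leq a$ and $(z,b)$ is a frame, there is $x\in\prod_kD_k$ with $\Near(z,x,n)$. Any two such $x$ and $x'$ satisfy $d_{G_k}(\iota_kx_k,\iota_kx'_k)\leq n_k^2$ for almost all $k$.
\end{enumerate}
\end{definition}

By Lemma~\ref{L.Express}, these are $V$-formulas. Indeed, \ref{H1} makes equality of names expressible. The set $\orb(x)$ is the least $\pi_k$-closed set containing $x$. By \ref{H2}, the entries of an address can then be compared with integers, so the graphs of the maps $\iota_k$ are expressible.

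\begin{definition}
A code is \emph{weakly faithful} if, for every number $n'$ with $n'_k\to\infty$, there is a chart at some scale $n$ such that $1\leq n_k\leq n'_k$ for almost all $k$. It is \emph{faithful} if there are $a\leq b$ and $c\perp o$, with $a+c=1$, such that all these charts can be chosen to cover $a$.
\end{definition}

\begin{proposition}\label{P.Sound}
Let $\Gamma$ be exact, let $N$ and $\Delta$ be arbitrary, and let $H$ be a limit of a code in $V(\Gamma)$.
\begin{enumerate}
\item\label{PS1} If the code is weakly faithful, then $H$ has property A.
\item\label{PS2} If the code is faithful, then $H$ is quasi-isometric to $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Two observations will be used repeatedly. First, an asymptotic estimate which holds for every sequence in a product of finite sets holds uniformly, as one sees by choosing the worst element of each set. Second, a sequence $\lambda_k$ which is $O((n'_k)^2)$ for every number $n'$ tending to infinity is bounded. Indeed, if $\lambda_k\to\infty$ along $I$, take $n'_k=\min\{L_k,\lfloor\lambda_k^{1/3}\rfloor\}$ on $I$ and $n'_k=L_k$ elsewhere.

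\eqref{PS1} Given a chart at scale $n$, use \ref{H3} to choose $\alpha_k\colon G_k\to D_k$ such that $\alpha_k\iota_k$ is the identity and $d_{G_k}(g,\iota_k\alpha_kg)\leq2n_k$ for all $g$. Then $\alpha_k(0)=o_k$, and the fibres of $\alpha_k$ have diameter at most $4n_k$. If $g$ and $g'$ are adjacent, then $d_{G_k}(\iota_k\alpha_kg,\iota_k\alpha_kg')\leq5n_k$. By \ref{H4} and Lemma~\ref{L.Sound}\eqref{So2}, the maps $\alpha_k$ are $O(n_k)$-Lipschitz.

Let $\lambda_k$ be the least integer for which there is a $\lambda_k$-Lipschitz map $G_k\to\Gamma$ with fibres of diameter at most $\lambda_k$. This does not depend on the chart, so it is bounded by the second observation. Translating and passing to a pointwise limit, we get a Lipschitz map $H\to\Gamma$ with uniformly finite fibres, and hence an injective Lipschitz map $H\to\Gamma\times\{1,\dots,m\}$ for some $m$. Property A passes to subspaces and to smaller coarse structures (\cite[Corollary 3.3]{BFV}), so $H$ has property A.

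\eqref{PS2} Represent $a$ and $c$ by complementary projections, and let $e\in\cstu(\Gamma)$ lift the second one. Since $c\perp o$, we have $\max_{z\in B(o_k,r)}\|e\delta_z\|\to0$ for each $r$. Choose $R_k\to\infty$ so slowly that the balls $U_k=B(o_k,R_k)$ satisfy $U_k\subseteq X_k$ and $\max_{z\in U_k}\|e\delta_z\|\to0$. Let $z\in\prod_kU_k$. The compression of $e$ to the thin set $\{z_k\}_k$ is compact, and so $z\leq a$. By the remarks after Definition~\ref{Def.Frame}, $(z,b)$ is a frame. Thus \ref{H5} applies to $z$.

Take a chart at scale $n$ which covers $a$, and let $\alpha_k$ be as above. By \ref{H5} and Lemma~\ref{L.Select}, there are maps $f_k\colon U_k\to D_k$ such that $\Near(z,f(z),n)$ for all $z\in\prod_kU_k$. Let $\beta_k=\iota_kf_k$. We have the following three estimates for almost all $k$.
\begin{itemize}
\item The map $\beta_k$ sends adjacent points to points at distance at most $n_k^2$. Indeed, if $z_k$ and $z'_k$ are adjacent, then $z=z'$ in $V(\Gamma)$, and \ref{H5} applies to $f(z)$ and $f(z')$.
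\item The map $\alpha_k\beta_k=f_k$ moves points by $O(n_k)$, by Lemma~\ref{L.Sound}\eqref{So2}.
\item If $\alpha_k(g)\in U_k$, then $d_{G_k}(g,\beta_k\alpha_kg)\leq2n_k+n_k^2$. Indeed, every $x\in\prod_k(D_k\cap U_k)$ satisfies $\Near(x,x,n)$, and \ref{H5} applies to $x$ and $f(x)$.
\end{itemize}

Let $\lambda_k$ now be the least integer for which there are maps $\alpha\colon G_k\to\Gamma$ and $\beta\colon U_k\to G_k$, with $\alpha(0)=o_k$, such that both maps stretch edges by at most $\lambda_k$ and both compositions, where defined, move points by at most $\lambda_k$. The balls $U_k$ do not depend on the chart, so $\lambda_k$ is bounded by the second observation. Translate $o_k$ to the identity and pass to a subsequence along which $G_k\to H$ and both maps converge pointwise. We obtain Lipschitz maps $H\to\Gamma$ and $\Gamma\to H$ whose compositions are at bounded distance from the identities.
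\end{proof}

\begin{proposition}\label{P.Exist}
Let $\Lambda$ be one-ended, let $\Delta$ be the degree of its Cayley graph, and let $N$ be as in Lemma~\ref{L.Flow}. Then $V(\Lambda)$ contains a weakly faithful code whose only limit is isomorphic to the Cayley graph of $\Lambda$. If $\Lambda$ is exact, this code is faithful.
\end{proposition}

\begin{proof}
We ignore finitely many $k$ throughout, and we use the following recipe for ledgers twice. Suppose that we are given sites, pairwise at distance at least $\ell_k$, and prescribed values in $\{0,\dots,m_k\}^4$. Suppose that $\tau_k\to\infty$ and $m_k\tau_k=o(\ell_k)$. Place the elements of the counters of a site on a geodesic issuing from it, at distances $\tau_k,2\tau_k,\dots$, and let $s_k$ be a slim set of size $m_k\tau_k$. Each such element is within $4m_k\tau_k$ of its own site, and at distance at least $\ell_k/2$ from the others. If everything lies in the balls $B(o_k,\rho_k)$ of Lemma~\ref{L.Complete}, then that lemma and Lemma~\ref{L.Sound}\eqref{So2} show that we obtain a ledger with the prescribed values. Its counters are slim. Note also that expressible families of slim subsets of these balls are comparable, by Lemma~\ref{L.Complete}\eqref{Co1}.

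\emph{The code.} Enumerate $\Lambda$ by a breadth-first search from the identity. Let $G_k$ be the graph induced on the ball of radius $k$, so that $L_k=|B(k)|-1\geq2k$. Then \ref{K4} holds, and $G_k$ converges to the Cayley graph.

Follow the recipe with $m_k=L_k$, $\tau_k=k$ and $\ell_k=k^2L_k$, using one site for each possible value. Place the sites, the counters and $s_k$ outside the ball of radius $3k$ about the identity, with all points at least $k$ apart. Choose $\rho_k$ so that the ball of radius $\rho_k$ contains them. Take the frame given by Lemma~\ref{L.Complete}, and translate the $k$-th configuration by $o_k$. These points, together with $o_k$, form $T_k$. Conditions \ref{K1} and \ref{K2} are clear, and \ref{K3} follows from Lemmas~\ref{L.Sound}\eqref{So3} and~\ref{L.Complete}\eqref{Co3}. From now on we identify $G_k$ with $B(o_k,k)$.

It suffices to construct a chart at every scale $n$ with $n_k\to\infty$ and $n_k\leq\sqrt k$. We drop the index $k$ from the numerical parameters. Let
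\[
h=\log_2|B(n)|,\qquad\tau=\lfloor h^{1/10}\rfloor,\qquad m=\tau^6.
\]
Then $\tau\to\infty$ and $\tau^{10}=O(n)$.

\emph{The net and the tree.} Let $D_k\ni o_k$ be a maximal subset of $B(o_k,k)$ whose points are at least $n$ apart. For $x\in D_k\setminus\{o_k\}$, move $n$ steps from $x$ towards $o_k$, and let $\pi_k(x)\in D_k$ be at distance less than $n$ from the resulting point. Put $\pi_k(o_k)=o_k$. Then $d(x,\pi_k(x))<2n$, and $\pi_k(x)$ is strictly closer to $o_k$ than $x$ unless $x=o_k$. So the forward orbits are slim and have at most $k+1$ elements. Moving inwards in the same way shows that $D_k$ is $2n$-dense for the metric of $G_k$.

\emph{The names.} We have $|B(\tau n)|\leq2^{h\tau}<2^{m^2}$. A greedy colouring therefore assigns to each $x\in D_k$ a nonempty set $\nu(x)\subseteq\{1,\dots,m\}^2$, in such a way that distinct points within $\tau n$ of each other receive distinct sets.

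We need to store $\nu(x)\times\nu(\pi_k(x))$ near $x$. By submultiplicativity, $|B(\lceil n/\tau\rceil)|\geq2^{h/\tau}\geq2^{\tau^9}$. Hence a maximal $\tau^8$-separated subset of $B(x,\lceil n/\tau\rceil)$ containing $x$ has at least
\[
2^{\tau^9}(\Delta+1)^{-\tau^8}>m^4+1
\]
points. Use some of these, other than $x$, as sites, one for each value in $\nu(x)\times\nu(\pi_k(x))$. Apply the recipe with $\ell=\tau^8$, taking for its slim set the number $\tau^7$. All the new points attached to $x$ lie within $O(n/\tau)$ of $x$. Together with $D$ and $T$, the new points form a thin set $T'$.

\emph{Verification.} A site is within $\lceil n/\tau\rceil$ of its own net point and at distance at least $n/2$ from the others. So \ref{H1} holds when $s'$ is the number $\lceil n/\tau\rceil$. The name of $x$ is $\nu(x)$ and its parent name is $\nu(\pi_k(x))$. Apart from $\pi_k(x)$, every net point with the latter name is at distance at least $(\tau-2)n$ from $x$. So \ref{H2} holds, with associated maps $\pi_k$.

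Two points with the same address have orbits of the same size, and their ancestors at each depth have the same name. Points with a common parent are within $4n$ of each other, so they coincide if their names do. By induction from the root, the address determines the point. Let $E_k$ be the relation whose section at each $x\in D_k$ is the address of $x$, and whose other sections are empty. Then \ref{H3} holds, with $\iota_k$ the inclusion, and \ref{H4} follows from Lemma~\ref{L.Complete}\eqref{Co2}. The code is weakly faithful.

Suppose finally that $\Lambda$ is exact. Let $a=[\bigcup_kB(o_k,k/2)]$, and let $c$ be the class of the complement. If $z\leq a$ and $(z,b)$ is a frame, then by Lemma~\ref{L.Support}\eqref{Sup2}, $z$ is the class of a sequence in $\prod_kX_k$. Since $z\leq a$, this sequence stays within bounded distance of $\bigcup_kB(o_k,k/2)$. So we may assume that $z_k\in B(o_k,k/2)$. Nearest net points $x_k$ satisfy $\Near(z,x,n)$. If $\Near(z,x,n)$ and $\Near(z,x',n)$, then $x_k$ and $x'_k$ are at distance $O(n)=o(k)$ from $z_k$. Their distance in $G_k$ is thus $O(n)$, which is eventually at most $n^2$. This proves \ref{H5}.
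\end{proof}

\section{Rigidity and independence}\label{S.Proofs}

\subsection{Rigidity in ZFC}

\begin{proof}[Proof of Theorem~\ref{T.Def}]
Assume \eqref{D1} or \eqref{D2}. By Lemma~\ref{L.Transfer}, $V(\Gamma)$ and $V(\Lambda)$ satisfy the same $V$-sentences, and so $\Lambda$ is one-ended by Lemma~\ref{L.Parts}. Take $N$ and $\Delta$ for $\Lambda$ as in Proposition~\ref{P.Exist}.

Suppose that $\Lambda$ is not exact. By Proposition~\ref{P.Exist} and Lemma~\ref{L.Arith}, $V(\Lambda)$ satisfies the sentence `there is a weakly faithful code all of whose limits fail property A'. Then so does $V(\Gamma)$, contrary to Proposition~\ref{P.Sound}\eqref{PS1}. Hence $\Lambda$ is exact.

Let $\psi$ be a definable quasi-isometry invariant property of $\Lambda$. Then $V(\Lambda)$, and therefore $V(\Gamma)$, satisfies the sentence
\begin{equation}\label{Eq.Sentence}
\text{`there is a faithful code all of whose limits satisfy $\psi$'.}
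\end{equation}
Every code has a limit, so $\Gamma$ satisfies $\psi$ by Proposition~\ref{P.Sound}\eqref{PS2}. Applying this also to negations gives \eqref{D3}.

Conversely, assume \eqref{D3} and that $\Gamma$ is nonamenable. Operators on $\ell_2(\N)$ are coded by sets of integers, and norms, essential norms and membership in $\cstu(H)$ are arithmetical in these codes and in $H$. So for each sentence $\varphi$ and rational $q$, the property `$H$ is nonamenable and $\varphi$ has value less than $q$ in $\cstu(H)$' is definable. It is quasi-isometry invariant by \cite{Why}. This gives \eqref{D1}, and \eqref{D2} is obtained in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Main}]
The word problem of $\Gamma$ is recursively enumerable, so its Cayley graph has an arithmetical copy on $\N$. The property $\psi$ of being quasi-isometric to $\Gamma$ is therefore definable, and the first assertion follows from Theorem~\ref{T.Def}. For the second, apply Lemma~\ref{L.Transfer} to the sentence \eqref{Eq.Sentence}, with $N$ and $\Delta$ chosen for $\Gamma$, and use Propositions~\ref{P.Sound} and~\ref{P.Exist}.
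\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Sep}]
Let $\Phi\colon C\to C'$ be an isomorphism between elementary submodels of $\cstu(\Gamma)$ and $\cstu(\Lambda)$. The two algebras are then elementarily equivalent, so $\Lambda$ is exact by Theorem~\ref{T.Def}.

Choose $N$ and $\Delta$ for $\Gamma$, so that $V(\Gamma)$ contains a faithful code. Since the essential norm is given by a formula, elementarity, Lemma~\ref{L.Transfer} and functional calculus provide a tuple $\bar a$ of positive contractions in $C$ whose images in the corona are projections forming a faithful code. The tuples $\bar a$ and $\Phi(\bar a)$ give the same value to every formula. So $\Phi(\bar a)$ defines a faithful code in $V(\Lambda)$ which satisfies the same $V$-formulas.

For each graph $F$ on a set $\{0,\dots,j\}$, the statement that $G_k$ restricts to $F$ for infinitely many $k$ is a $V$-formula. These statements determine the limits of a code. Hence the two codes have a common limit, and it is quasi-isometric to both groups by Proposition~\ref{P.Sound}\eqref{PS2}.
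\end{proof}

\subsection{Independence}
Let $\Omega$ be the space of sequences in $\{0,1,2\}^\N$ which are not eventually constant, and let $\sigma$ be the shift. We use the following facts about the Grigorchuk groups $\mathcal G_\omega$, for $\omega\in\Omega$, all proved in \cite{Gri}. Each $\mathcal G_\omega$ is infinite, has subexponential growth, and is commensurable with $\mathcal G_{\sigma\omega}\times\mathcal G_{\sigma\omega}$. The map $\omega\mapsto\mathcal G_\omega$ is continuous from $\Omega$ into the space of marked groups. Finally, no subexponential function dominates the growth types of all the $\mathcal G_\omega$.

Let $\Lambda_\omega=\mathcal G_\omega\times\Z$. These groups are one-ended and amenable, hence exact.

\begin{lemma}\label{L.Grig}
If $\omega,\omega'\in\Omega$ differ in finitely many places, then $\cstu(\Lambda_\omega)\cong\cstu(\Lambda_{\omega'})$. For every group $\Gamma$, the set of $\omega$ such that $\Lambda_\omega$ is quasi-isometric to $\Gamma$ is a meager $F_\sigma$ subset of $\Omega$.
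\end{lemma}

\begin{proof}
In the first case, $\mathcal G_\omega$ and $\mathcal G_{\omega'}$ have a common subgroup $K$ of finite index. A group containing $K$ with index $m$ is bi-Lipschitz equivalent to $K\times\{1,\dots,m\}$, and $\Z\times\{1,\dots,m\}$ is bi-Lipschitz equivalent to $\Z$. So both $\Lambda_\omega$ and $\Lambda_{\omega'}$ are bi-Lipschitz equivalent to $K\times\Z$.

By compactness, the existence of a quasi-isometry with given constants between $\Lambda_\omega$ and $\Gamma$ is a closed condition on $\omega$. If one of these closed sets had interior, it would contain a finite modification of every $\omega\in\Omega$. Then all the $\Lambda_\omega$ would have the same subexponential growth type, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Ind}]
In the constructible universe there is a well-ordering of $\cP(\N^2)$ defined by a formula of second-order arithmetic. For $i,j\in\N$, the property `$i$ and $j$ are adjacent in the least graph quasi-isometric to $H$' is then definable and quasi-isometry invariant. By Theorem~\ref{T.Def}, one-ended exact groups with elementarily equivalent uniform Roe algebras have the same least graph. So they are quasi-isometric.

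Now add a Cohen real to any model, by forcing with pairs of finite sequences in $\{0,1,2\}$, and let $(\omega_0,\omega_1)$ be the generic pair. Since $\omega_1$ is generic over the extension by $\omega_0$, Lemma~\ref{L.Grig} shows that $\Lambda_{\omega_0}$ and $\Lambda_{\omega_1}$ are not quasi-isometric.

Adding a finitely supported pair of sequences modulo $3$ is an automorphism of the forcing. It changes neither the extension nor, by Lemma~\ref{L.Grig}, the isomorphism types of the two uniform Roe algebras. Any two conditions can be made compatible by such an automorphism. Hence, for each sentence $\varphi$ from a countable dense set of sentences and each rational $q$, the empty condition decides whether $\varphi$ has value less than $q$ in $\cstu(\Lambda_{\omega_0})$. Exchanging the coordinates is also an automorphism, so the decision is the same for $\cstu(\Lambda_{\omega_1})$. The two algebras are therefore elementarily equivalent.
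\end{proof}

\subsection{What remains open}
Our method leaves three questions unanswered. Lemma~\ref{L.Flow} fails in groups with more than one end, and we do not know whether Theorem~\ref{T.Main} holds for groups with infinitely many ends. We also do not know whether the exactness of $\Gamma$ can be dropped, since a thin element of $V(\Gamma)$ could then be the class of a ghost projection. Finally, for amenable groups we obtain only a quasi-isometry, and hence a stable isomorphism of the algebras. We do not know whether the algebras themselves must be isomorphic in that case.

\begin{thebibliography}{99}

\bibitem{Ajt} M.~Ajtai. Isomorphism and higher order equivalence. \emph{Ann. Math. Logic}, 16:181--203, 1979.

\bibitem{BBFKVW} F.~P. Baudier, B.~M. Braga, I.~Farah, A.~Khukhro, A.~Vignati, and R.~Willett. Uniform Roe algebras of uniformly locally finite metric spaces are rigid. \emph{Invent. Math.}, 230:1071--1100, 2022.

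\bibitem{BBHU} I.~Ben Yaacov, A.~Berenstein, C.~W. Henson, and A.~Usvyatsov. Model theory for metric structures. In \emph{Model theory with applications to algebra and analysis, Vol.~2}, London Math. Soc. Lecture Note Ser. 350, pages 315--427. Cambridge Univ. Press, 2008.

\bibitem{BW} J.~Block and S.~Weinberger. Aperiodic tilings, positive scalar curvature and amenability of spaces. \emph{J. Amer. Math. Soc.}, 5:907--918, 1992.

\bibitem{BFVc} B.~M. Braga, I.~Farah, and A.~Vignati. Uniform Roe coronas. \emph{Adv. Math.}, 389:107886, 2021.

\bibitem{BFV} B.~M. Braga, I.~Farah, and A.~Vignati. General uniform Roe algebra rigidity. \emph{Ann. Inst. Fourier}, 72:301--337, 2022.

\bibitem{BrF} W.~Brian and I.~Farah. Conjugating trivial automorphisms of $\cP(\N)/\Fin$. Preprint, 2024.

\bibitem{BO} N.~P. Brown and N.~Ozawa. \emph{\cstar-algebras and finite-dimensional approximations}. Graduate Studies in Mathematics 88. Amer. Math. Soc., 2008.

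\bibitem{CCF} K.~Carlson, E.~Cheung, I.~Farah, A.~Gerhardt-Bourke, B.~Hart, L.~Mezuman, N.~Sequeira, and A.~Sherman. Omitting types and AF algebras. \emph{Arch. Math. Logic}, 53:157--169, 2014.

\bibitem{CSC} T.~Coulhon and L.~Saloff-Coste. Isop\'erim\'etrie pour les groupes et les vari\'et\'es. \emph{Rev. Mat. Iberoamericana}, 9:293--314, 1993.

\bibitem{Far} I.~Farah. Analytic quotients: theory of liftings for quotients over analytic ideals on the integers. \emph{Mem. Amer. Math. Soc.}, 148(702), 2000.

\bibitem{FHL} I.~Farah, B.~Hart, M.~Lupini, L.~Robert, A.~Tikuisis, A.~Vignati, and W.~Winter. Model theory of \cstar-algebras. \emph{Mem. Amer. Math. Soc.}, 271(1324), 2021.

\bibitem{FV} S.~Feferman and R.~L. Vaught. The first order properties of products of algebraic systems. \emph{Fund. Math.}, 47:57--103, 1959.

\bibitem{Gri} R.~I. Grigorchuk. Degrees of growth of finitely generated groups and the theory of invariant means. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 48:939--985, 1984.

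\bibitem{HJRT} C.~W. Henson, C.~G. Jockusch, L.~A. Rubel, and G.~Takeuti. First order topology. \emph{Dissertationes Math.}, 143, 1977.

\bibitem{JP} B.~E. Johnson and S.~K. Parrott. Operators commuting with a von Neumann algebra modulo the set of compact operators. \emph{J. Funct. Anal.}, 11:39--61, 1972.

\bibitem{Jus} J.~Justin. Groupes et semi-groupes \`a croissance lin\'eaire. \emph{C. R. Acad. Sci. Paris S\'er. A}, 273:212--214, 1971.

\bibitem{Kec} A.~S. Kechris. \emph{Classical descriptive set theory}. Graduate Texts in Mathematics 156. Springer, 1995.

\bibitem{MV} D.~Mart\'inez and F.~Vigolo. \cstar-rigidity of bounded geometry metric spaces. \emph{Invent. Math.}, 2025.

\bibitem{SW} J.~\v{S}pakula and R.~Willett. On rigidity of Roe algebras. \emph{Adv. Math.}, 249:289--310, 2013.

\bibitem{Tho} S.~Thomas. On the complexity of the quasi-isometry and virtual isomorphism problems for finitely generated groups. \emph{Groups Geom. Dyn.}, 2:281--307, 2008.

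\bibitem{Vig} A.~Vignati. The rigidity problem for uniform Roe algebras. arXiv:2602.01998.

\bibitem{Why} K.~Whyte. Amenability, bi-Lipschitz equivalence, and the von Neumann conjecture. \emph{Duke Math. J.}, 99:93--112, 1999.

\bibitem{Zha} T.~Zhang. Isomorphism rigidity of uniform Roe algebras over arbitrary uniformly locally finite coarse spaces. arXiv:2607.15096.

\end{thebibliography}
\end{document}
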